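\documentclass{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZCY}{Z_{\mathrm{CY}}}
\newcommand{\Zsk}{Z^{\mathrm{sk}}_{\mathrm{CY}}}
\newcommand{\del}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\eval}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Hom}{Hom}
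\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}

\title{A Short Proof that the Extended Crane-Yetter TQFT is a Skein Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any premodular category, Tham extended the Crane-Yetter state sum to
4-manifolds with corners, and proved that the resulting theory is equivalent
to one built from skeins and handle attachments. We give a simpler proof.
We let the state sum take a ribbon graph as input and return a skein, and we
check that it is unchanged when a cell is cut in two. Cutting by hyperplanes
then shows that it does not depend on the cell decomposition. The equivalence
follows by evaluating it on a few well-chosen decompositions.
Neither Pachner moves nor Cerf theory are needed.
\end{abstract}

\maketitle

\section{Introduction}

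Many topological quantum field theories have two descriptions. One is a state
sum, which is finite and explicit but involves a cell decomposition. The other
uses skeins, that is, colored graphs modulo local relations.

The Turaev-Viro state sum was extended to manifolds with corners in
\cite{BK10}, and Kirillov \cite{Kir11} identified its state spaces with spaces
of skeins. Its four-dimensional analog is the state sum of Crane, Kauffman and
Yetter \cite{CY93,CKY97}. In his thesis \cite{Tha21}, Tham extends the latter
to 4-manifolds with corners. He proves that it is equivalent to a theory in
which 3-manifolds are assigned skein modules and 4-dimensional handles act by
explicit rules.

That proof has several independent parts. Invariance relative to the boundary
is deduced from Kirillov's theorem on elementary moves \cite{Kir12} and
Casali's relative form of Pachner's theorem \cite{Cas95}. The projector
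assigned to a cylinder is computed graphically. An inverse to the map from
states to skeins is then constructed, by breaking an arbitrary isotopy of
graphs into small moves and examining each one.

Other approaches begin with handles. Walker \cite{Wal21} defines the invariants
of 4-manifolds by handle decompositions and derives the state sum from them.
This needs the theorem that any two handle decompositions are related by slides
and cancellations. The constructions in \cite{CGHP26,Hai24,Hai25}, which also
cover non-semisimple categories, likewise rest on Cerf theory, and
\cite{CGHP26} refers to \cite{Tha21} for the comparison with the state sum.

\subsection{Main results}

We reprove Tham's equivalence, for every premodular category and with his
normalizations. Theorem~\ref{t:main} says that:
\begin{itemize}
\item the state sum of a 4-manifold with corners does not depend on the
  decomposition of its interior;
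\item its state spaces are the skein modules;
\item its categories of boundary values are the skein categories;
\item its linear maps are given by the handle rules, which are therefore well
  defined and independent of the handle decomposition.
\end{itemize}
These statements are \cite[Theorems 3.47, 4.5, 5.25, 5.26 and Proposition
5.13]{Tha21}. We do not revisit the later chapters of the thesis, on excision,
the signature and the Reshetikhin-Turaev theory.

The idea is to let the state sum accept an arbitrary graph in the incoming
boundary, and return a skein in the outgoing boundary. This sum is unchanged
when any cell is cut in two, whether or not the cell lies in the boundary, and
any two decompositions can be cut to a common one by hyperplanes. So we may
choose the decomposition freely, and each remaining step is such a choice.
In particular, to see that a skein relation in a ball is respected, we make
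that ball a cell. This replaces the analysis of isotopies.

We use only the Reshetikhin-Turaev functor, semisimplicity, and elementary PL
topology such as collars and general position. No result of \cite{Tha21} is
assumed, nor any theorem of Alexander, Pachner or Cerf.

Several ingredients are borrowed. State sums with a graph in the boundary
appear in \cite{BFG07,Wal21}. The identities used to cut 3-cells and 4-cells
are those of \cite{BK10,Tha21}, and our handle computations streamline those of
\cite{Tha21}. Cutting convex cells by hyperplanes is a classical device, see
\cite[Chapter 2]{RS72}; Lemma~\ref{l:common} uses it to sharpen the main
theorem of \cite{Kir12}. The tents in Proposition~\ref{p:cylinder} are the
``blisters'' of \cite[Section 7.3]{KKR10}, one dimension higher.

\section{Background}

Throughout, $\cA$ is a premodular (ribbon fusion) category over an
algebraically closed field $\kk$ of characteristic 0, with simple objects
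$X_i$. Their dimensions $d_i=d_{i^*}$ are nonzero, and so is $\cD=\sum_i d_i^2$
\cite[Theorem 2.3]{ENO05}. We fix fourth roots of these numbers. Manifolds are
compact and PL, and those of dimension 3 and 4 are oriented.

\subsection{Skeins}

A \emph{boundary value} on a surface is a finite set of disjoint co-oriented
arcs. Each arc has a label in $\cA$ for each of the two local orientations of
the surface, and these two labels are dual. A \emph{graph} in a 3-manifold $M$
is an $\cA$-colored ribbon graph. It has boundary value $\VV$ if it ends on the
arcs of $\VV$ with matching co-orientations, and each outward leg is colored by
the label for the boundary orientation. Thus graphs in $M$ and in $\ov M$ with
the same boundary value can be glued.

\begin{definition}
The \emph{skein module} $\Sk(M;\VV)$ is spanned by the graphs with boundary
value $\VV$, modulo ambient isotopy rel $\del M$ and null combinations.
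A combination $\sum c_sx_s$ is \emph{null} in a ball $B\subset\Int M$ if the
$x_s$ are transverse to $\del B$, agree outside $B$, and the corresponding
combination of their Reshetikhin-Turaev evaluations in $B$ is zero.

The \emph{skein category} of a surface $N$ has boundary values as objects and
skeins in $N\times I$ as morphisms. Its completion under direct sums and
idempotents is $\Zsk(N)$. If $\del M=N$, then $\VV\mapsto\Sk(M;\VV)$ defines a
functor $\cF^{\mathrm{sk}}_M$ on $\Zsk(N)$.
\end{definition}

This agrees with \cite[Definition 5.6]{Tha21}: a ball touching $\del M$ can be
pushed inward along a collar, and isotopies supported in balls generate ambient
isotopy \cite[Theorem 6.2]{Hud69}.

The Reshetikhin-Turaev functor \cite{RT90} identifies the skein module of a
ball with outward legs $V_1,\dots,V_n$ with
$\Hom(\one,V_1\otimes\dots\otimes V_n)$, once the legs are moved to a standard
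position. It identifies the skein category of a disk with $\cA$, and gives an
isomorphism $\Sk(S^3)\to\kk$, $x\mapsto\eval x$. We need three standard
consequences of semisimplicity.

\begin{enumerate}
\item[(S1)] For a ball $B$, the pairing $\eval{y\cup y'}$ between $\Sk(B;\VV)$
and $\Sk(\ov B;\VV)$ is perfect. We write $\alpha,\alpha^*$ for dual bases, so
that $y=\sum_\alpha\eval{y\cup\alpha^*}\,\alpha$. For a disk $f\subset\del B$
and a skein $g$ in $f\times I$, gluing $g$ to $B$ and gluing it to $\ov B$ are
adjoint operations. Hence $g$ can be moved from one factor of
$\sum\alpha\otimes\alpha^*$ to the other.

\item[(S2)] Cut $B$ into balls $B_\pm$ along a disk carrying one arc. Let
$\beta$ and $\gamma$ run over bases for $B_+$ and $B_-$ when this arc has label
$X_i$. Then
\[
\sum_\alpha\alpha\otimes\alpha^*
 =\sum_i d_i\sum_{\beta,\gamma}(\beta\cup\gamma)\otimes(\beta^*\cup\gamma^*).
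\]
Indeed, as $i$ varies the skeins $\beta\cup\gamma$ form a basis, and by Schur's
lemma their pairing with the skeins $\beta^*\cup\gamma^*$ is diagonal, with
entries $d_i^{-1}$.

\item[(S3)] If $N_{ij}^k$ is the multiplicity of $X_k$ in $X_i\otimes X_j$,
then $\sum_{i,j}d_id_jN_{ij}^k=\cD d_k$. Indeed,
$\sum_jN_{ij}^kd_j=\sum_jN_{i^*k}^jd_j=d_id_k$.
\end{enumerate}

\subsection{Cobordisms and Handles}

A \emph{cornered cobordism} $W:M\to_NM'$ is a 4-manifold with
$\del W=\ov M\cup_NM'$, where $N=\del M=\del M'$ may be empty. The
\emph{identity cobordism} of $M$ is $M\times I$ with $N\times I$ pinched to
$N$. Concretely, it is $\{(p,t):0\le t\le h(p)\}$ for any PL function $h\geq0$
on $M$ with zero set $N$.

The \emph{$k$-handle} is $B^k\times B^{4-k}$, viewed as a cornered cobordism
from $\del B^k\times B^{4-k}$ to $B^k\times\del B^{4-k}$. An \emph{elementary
cobordism of index $k$} consists of a $k$-handle attached to the interior of
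$M$, followed by the identity cobordism of the resulting 3-manifold. A
\emph{handle decomposition} writes $W$ as a composite of elementary cobordisms.

\begin{definition}[{\cite[Definition 5.11]{Tha21}}]\label{d:rules}
The \emph{handle rules} transform a graph $x$ in $M$ as follows.
\begin{itemize}
\item $k=0$: multiply by $\cD$, leaving the new $S^3$ empty.
\item $k=1$: move $x$ off the attaching region and multiply by $\cD^{-1}$.
\item $k=2$: move $x$ off the attaching region and add the belt circle, with
  the product framing and the color $\sum_id_iX_i$.
\item $k=3$: write $x$ as a sum of graphs crossing the attaching sphere in one
  strand with a simple color. Discard the terms in which this color is not
  $\one$, and erase the strand in the others.
\item $k=4$: replace the part $y$ of $x$ in the capped sphere by the scalar
  $\eval y$.
\end{itemize}
\end{definition}

We do not assume that these rules are well defined on skeins.

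\section{A State Sum for Graphs and PLCW Decompositions}

In this section, we define the state sum of a graph and show that it is a
topological invariant.

\subsection{PLCW Decompositions}

A \emph{PLCW decomposition} \cite{Kir12} of a compact polyhedron $X$ is a
finite partition into open cells, defined by induction on dimension. Each
$k$-cell is the image of the interior of $B^k=[-1,1]^k$ under a PL
\emph{characteristic map} $\varphi:B^k\to X$ that is injective on the interior.
The sphere $\del B^k$ must have a PLCW decomposition, the \emph{pullback},
whose characteristic maps compose with $\varphi$ to give characteristic maps of
cells of $X$. The map $\varphi$ is unique up to a homeomorphism of $B^k$. We
think of a closed cell as the ball $B^k$, so a lower cell may occur several
times in its boundary.

If the equator of $\del B^k$ is a subcomplex of the pullback, we can
\emph{bisect} the cell into two $k$-cells and one $(k-1)$-cell. The result is
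again a PLCW decomposition.

\begin{lemma}\label{l:common}
Any two PLCW decompositions of $X$ have a common subdivision that is obtained
from each of them by a sequence of bisections.
\end{lemma}

\begin{proof}
Embed $X$ in $\RR^n$. A finite set $\cH$ of affine hyperplanes partitions
$\RR^n$ into relatively open convex \emph{faces}. We show that a decomposition
$K$ can be bisected until its cells are faces of $\cH$, whenever $\cH$ contains
a certain finite set $\cH(K)$. The lemma follows by taking
$\cH=\cH(K)\cup\cH(K')$.

Say that a hyperplane $H$ \emph{crosses} a cell if it meets the cell without
containing it. If all cells crossed by $H$ are convex, then cutting them along
$H$, in order of increasing dimension, is a sequence of bisections. Indeed,
when a cell $\sigma$ is reached, no cell in $\del\sigma$ is crossed, so
$H\cap\del\sigma$ is a subcomplex.

We induct on $m=\dim K$, the case $m=0$ being clear. For each $m$-cell choose a
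characteristic map $\varphi$, and a finite set $\cJ$ of hyperplanes in $\RR^m$
such that $B^m$ is a union of faces $F$ of $\cJ$ on each of which $\varphi$ is
affine. Then $\varphi$ is injective on the closure of each $m$-dimensional
face, and hence on every $F$. Let $\cH(K)$ contain the set given by induction
for the $(m-1)$-skeleton, and enough further hyperplanes to make every
$\varphi(F)$ a union of faces.

First bisect the $(m-1)$-skeleton into faces of $\cH$. Now each
$F\subset\del B^m$ is a union of cells of the pullback. Indeed, for a face
$G\subset\varphi(F)$ of $\cH$, the connected set $F\cap\varphi^{-1}(G)$ lies in
one component of $\varphi^{-1}(G)$. This component is a cell of the pullback,
and the set fills it because it maps onto $G$.

So the hyperplanes of $\cJ$ cross no cell in $\del B^m$, and we can cut $B^m$
by them, one at a time. Under $\varphi$ these cuts become bisections in $X$.
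Afterwards every cell of $X$ is convex and is a union of faces of $\cH$.
Cutting by the hyperplanes of $\cH$ finishes the proof.
\end{proof}

\begin{corollary}\label{c:extend}
Every PLCW decomposition of the boundary of a manifold extends to the manifold.
\end{corollary}

\begin{proof}
Give a collar the product decomposition and triangulate the rest. Then bisect
both along the inner boundary of the collar until they agree there.
\end{proof}

\subsection{The State Sum}

Fix $W:M\to_NM'$ and a graph $x$ in $M$ with boundary value $\VV$. We consider
PLCW decompositions $K$ of $W$ in which $M$, $M'$ and $N$ are subcomplexes. We
call $K$ \emph{transverse} to $x$ if $x$ avoids the 1-skeleton and meets the
2-cells only in cross-sections of its ribbons, near which it is a product. Such
$K$ exist by general position. If a subdivision of $K$ is transverse to $x$,
then so is $K$.

Let $K$ be transverse to $x$, and call a cell \emph{free} if it does not lie in
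$M$. Mark each free 2-cell with a co-oriented arc. A \emph{labeling} $l$ gives
each mark a simple label. Every 2-cell $f$ then carries a boundary value: its
labeled mark if $f$ is free, and $x\cap f$ otherwise. Thus every 3-cell is a
ball with a boundary value.

Consider the 3-manifold $M'$ and the spheres $\ov{\del T}$, where $T$ runs over
the 4-cells. Each free 3-cell $C$ occurs in these exactly twice, with opposite
orientations. Put a basis skein $\alpha_C$ in one occurrence and $\alpha_C^*$
in the other, with $\alpha_C$ in $M'$ if $C\subset M'$. In the 3-cells of $M$,
keep the pieces of $x$. This gives a graph $\Gamma_T$ in each $\ov{\del T}$,
and a graph $\Gamma'$ in $M'$.

For a union $Y$ of open cells, containing $v$ vertices and $e$ edges, put
\[
w_l(Y)=\cD^{\,v-e}\prod_{\text{2-cells }f\subset Y}d_{l(f)}.
\]

\begin{definition}
The \emph{state sum} of $x$ is
\begin{equation}\label{e:S}
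S_K(W)\,x=\sum_l w_l(W\setminus M)\sum_\alpha
   \Big(\prod_T\eval{\Gamma_T}\Big)\,\Gamma'\ \in\ \Sk(M';\VV).
\end{equation}
\end{definition}

\begin{lemma}\label{l:trace}
Fix a free 2-cell $f$ and the labels of the other free 2-cells. For any
boundary value $U$ on $f$, let $F(U)$ be the inner sum of \eqref{e:S}, computed
with $U$ in place of the mark of $f$. Then $F(U)=\sum_km_kF(X_k)$, where $m_k$
is the multiplicity of $X_k$ in the tensor product of the labels of $U$. In
particular, \eqref{e:S} does not depend on the marks.
\end{lemma}

\begin{proof}
Since $W$ is a manifold, the occurrences of $f$ in the boundaries of 3-cells
form a single cycle. Consecutive ones are glued to each other in some
$\ov{\del T}$ or, at one place if $f\subset M'$, in $M'$. For an endomorphism
$g$ of $U$ in the skein category of the disk $f$, let $t(g)$ be the inner sum
with $g$ inserted at one chosen gluing.

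Given $a:U\to U'$ and $b:U'\to U$, we can use (S1) to move $a$ through one
3-cell after another, until it has gone round the cycle and arrives on the
other side of $b$. Hence $t(ba)=t(ab)$. Now write $\id_U=\sum_sb_sa_s$, where
$a_s$ and $b_s$ are the projections and inclusions of simple summands. Then
$F(U)=\sum_st(a_sb_s)=\sum_km_kF(X_k)$.
\end{proof}

\begin{lemma}\label{l:bisect}
If $L$ is obtained from $K$ by one bisection and is transverse to $x$, then
$S_L(W)x=S_K(W)x$.
\end{lemma}

\begin{proof}
Bisecting a cell of $M$ changes neither the free cells nor the graphs
$\Gamma_T$ and $\Gamma'$. So suppose that a free $k$-cell is bisected. The
three new cells are free.

\textbf{Case $k=1$.} We gain one vertex and one edge, so the weight is
unchanged.

\textbf{Case $k=2$.} The new edge contributes $\cD^{-1}$, and the cell now
carries two marks, with labels $X_i$ and $X_j$. By Lemma~\ref{l:trace} and
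(S3),
\[
\cD^{-1}\sum_{i,j}d_id_j\,F(X_i\sqcup X_j)
 =\cD^{-1}\sum_{i,j,k}d_id_jN_{ij}^k\,F(X_k)=\sum_kd_k\,F(X_k).
\]

\textbf{Case $k=3$.} This is (S2), where $d_i$ is the weight of the new 2-cell.

\textbf{Case $k=4$.} The equator cuts $\Gamma_T$ into graphs $y_\pm$ in two
balls, and (S1) gives
$\eval{y_+\cup y_-}=\sum_\alpha\eval{y_+\cup\alpha^*}\eval{\alpha\cup y_-}$.
\end{proof}

\begin{theorem}\label{t:invariance}
The skein $S_K(W)x$ is independent of $K$, and depends only on the skein class
of $x$. It therefore defines a linear map $S(W):\Sk(M;\VV)\to\Sk(M';\VV)$.
\end{theorem}

\begin{proof}
Let $K$ and $K'$ be transverse to $x$, and let $L$ be a common subdivision as
in Lemma~\ref{l:common}. We need only arrange that $L$ is transverse as well.

Suppose first that, in $\Int M$, the arcs in which $x$ crosses the 2-cells of
$K$ are disjoint from those for $K'$. Near each of these arcs, and near each
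arc of $\VV$, the union of the two 2-skeleta meets $\del W$ in a single disk.
By product isotopies near these disks, shrink each arc and move it within its
disk off the 1-skeleton of $L$. Then, by an isotopy supported away from both
2-skeleta, put the rest of $x$ in general position with respect to $L$. Let $h$
be the resulting homeomorphism of $\del W$. By Lemma~\ref{l:bisect},
\[
S_K(W)(hx)=S_L(W)(hx)=S_{K'}(W)(hx).
\]
The isotopy preserves every cell of $K$ in $\del W$, so it extends cell by cell
to an isotopy of $W$ preserving $K$. Hence $S_K(W)(hx)=h\,S_K(W)x$, and the
same argument applies to $K'$. Since $h$ acts invertibly on skeins,
$S_K(W)x=S_{K'}(W)x$.

In general, slide the crossings of $K$ along the ribbons, by a homeomorphism of
$W$ that preserves $x$ and $N$. This gives a third transverse decomposition
whose crossings in $\Int M$ are disjoint from those of $K$ and $K'$. Apply the
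first case twice.

It follows that the state sum is natural under homeomorphisms. An ambient
isotopy of $M$ rel $N$ extends to one of $W$ that fixes $M'$, so it does not
change the state sum.

Finally, let $\sum c_sx_s$ be null in a ball $B$. Triangulate $\del W$, with
$B$ and $N$ as subcomplexes, transversally to the common part of the $x_s$
outside $\Int B$. Merge the interior of $B$ into one 3-cell, and extend to $W$
by Corollary~\ref{c:extend}. Now $x_s\cap B$ enters \eqref{e:S} only through a
single factor $\eval{\Gamma_T}$, and the corresponding combination of these
factors is zero.
\end{proof}

\section{The State Sum as an Extended TQFT}

In this section, we evaluate $S$ on composites, cylinders and handles.

Suppose $W$ is built on $M=M_0$ in stages. At stage $j$, a cornered cobordism
$W_j$ from $Y_j$ to $Y_j'$ is attached along a 3-dimensional submanifold
$Y_j\subset M_{j-1}$, and $M_j$ is $M_{j-1}$ with $Y_j$ replaced by $Y_j'$. The
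last $M_j$ is $M'$. We do not require the intermediate unions to be
4-manifolds.

\begin{lemma}\label{l:stages}
Let $K$ be transverse to $x$, with all $W_j$ and $Y_j$ as subcomplexes. Then
$S(W)x$ is obtained from $x$ by replacing, for $j=1,2,\dots$ in turn, the part
$y$ of the current graph lying in $Y_j$ by the sum $S_K(W_j)y$. In particular,
$S$ respects composition of cornered cobordisms.
\end{lemma}

\begin{proof}
Each free cell lies in exactly one $W_j\setminus Y_j$. Group the weights,
labels and bases in \eqref{e:S} accordingly. The skeins placed in $Y_j'$ at
stage $j$ either become part of the input of a later stage, or remain in
$\Gamma'$.
\end{proof}

\begin{proposition}\label{p:cylinder}
If $W$ is an identity cobordism, then $S(W)=\id$.
\end{proposition}

\begin{proof}
If $M$ is a ball, take $W$ to be one 4-cell and $M'$ one 3-cell. Then
$S(W)x=\sum_\alpha\eval{x\cup\alpha^*}\alpha=x$.

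In general, choose a triangulation of $M$ that is transverse to $x$, and in
which every simplex with all its vertices in $N$ lies in $N$. Let
$p_1,\dots,p_r$ be the interior vertices. Let $h_j$ be the function that is
linear on simplices, equal to 1 at $p_1,\dots,p_j$, and 0 at the other
vertices. Then $h_r$ has zero set $N$, so we may take
$W=\{(p,t):0\le t\le h_r(p)\}$.

This $W$ is built in stages from the \emph{tents}
\[
W_j=\{(p,t): p\in\operatorname{star}(p_j),\ h_{j-1}(p)\le t\le h_j(p)\},
\]
with $M_j$ the graph of $h_j$. Each $W_j$ is the identity cobordism of the ball
$\operatorname{star}(p_j)$. So, if we identify each $M_j$ with $M$ by
projection, no stage of Lemma~\ref{l:stages} changes the skein class.
\end{proof}

\begin{corollary}\label{c:local}
Let $W$ consist of a cornered cobordism $W_1$ attached along $Y\subset M$,
followed by an identity cobordism. If $x=y\cup z$, with $y$ in $Y$ and $z$ in
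the rest of $M$, then $S(W)x=(S(W_1)y)\cup z$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{l:stages} with two stages, and then
Proposition~\ref{p:cylinder}.
\end{proof}

\begin{proposition}\label{p:handles}
If $W$ is an elementary cobordism, then $S(W)$ is given by the handle rules of
Definition~\ref{d:rules}.
\end{proposition}

\begin{proof}
By Theorem~\ref{t:invariance} we may first prepare $x$ as the rules require.
By Corollary~\ref{c:local} it then suffices to treat the handle itself. We make
it a single 4-cell $T$, with outgoing boundary $Y'=B^k\times S^{3-k}$.

\textbf{Case $k=4$.} The only free cell is $T$, and the sum is $\eval y$.

\textbf{Case $k=3$.} The input is one strand of color $X_i$ running across
$S^2\times B^1$, and we take $Y'$ to be two 3-cells. Their skein modules vanish
unless $X_i=\one$. In that case we may erase the strand, and the sum is the
empty graph.

\textbf{Cases $k=0,1,2$.} The input is empty. Decompose $S^{3-k}$ into one top
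cell and the following subcomplex:
\begin{itemize}
\item for $k=2$, a vertex;
\item for $k=1$, an edge and its two endpoints;
\item for $k=0$, a disk with one vertex and one edge.
\end{itemize}
Taking products with $B^k$ decomposes $Y'$. The free cells of $Y'$ have
$v-e=0,-2,0$ respectively, and they include exactly one 2-cell $f$ and one
3-cell $C$, which meets $f$ on both sides.

If $f$ has label $X_i$, the skein module of $C$ is $\End(X_i)$. It is spanned
by a straight ribbon $\alpha$ joining the two copies of the mark, and
$\alpha^*$ is $d_i^{-1}$ times the same ribbon. This ribbon closes up to a loop
$\gamma_i$ in $Y'$, which we take to be, respectively:
\begin{itemize}
\item the belt circle, with the product framing;
\item an annulus in $\{0\}\times S^2$ crossing the edge once;
\item a 0-framed meridian of the boundary of the disk.
\end{itemize}
In each case $\gamma_i$ is a 0-framed unknot in $\del T$. So
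$\eval{\Gamma_T}=d_i^{-1}d_i=1$, and the state sum is
$\cD^{v-e}\sum_id_i\gamma_i$. For $k=2$ this is the required rule. For $k=1$
and $k=0$, the loop is a 0-framed unknot in a ball in $Y'$, so
$\sum_id_i\gamma_i$ is $\cD$ times the empty graph. This gives $\cD^{-1}$ and
$\cD$ respectively.
\end{proof}

\section{Equivalence with $\ZCY$}

We now recall the extended state sum of \cite[Section 4]{Tha21}, and compare it
with $S$.

Let $\cN$ be a PLCW decomposition of $N$ with a mark on each 2-cell, and let
$l_N$ be a labeling of it. The labeled marks form a boundary value
$\VV=\Upsilon(\cN,l_N)$. For a marked decomposition $\cM$ of $M$ that extends
$\cN$, the space of \emph{pre-states} is
\[
H(\cM)=\bigoplus_l\ \bigotimes_{\text{3-cells }C}\Sk(C;l),
\]
where $l$ runs over the labelings extending $l_N$. (In \cite{Tha21}, each
factor is written as a Hom space by choosing an ``anchor'', that is, a standard
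position for the legs.) Gluing the cells gives a map $u:H(\cM)\to\Sk(M;\VV)$.
On the summand $l$, put
\[
\upsilon=w_l(M\setminus N)^{1/2}\,w_l(N)^{1/4}\,u .
\]

Let $W:M\to_NM'$ have a decomposition extending $\cM$ and $\cM'$; one exists by
Corollary~\ref{c:extend}. For $\Phi$ in one summand of $H(\cM)$, form the
graphs $\Gamma_T$ from $x=u\Phi$. The \emph{extended Crane-Yetter invariant}
\cite[Definition 4.4]{Tha21} is the map $H(\cM)\to H(\cM')$ given by
\begin{equation}\label{e:Z}
\ZCY(W;N)\Phi=\sum_l w_l(\Int W)\,w_l(M\setminus N)^{1/2}\,
  w_l(M'\setminus N)^{1/2}\sum_\alpha\Big(\prod_T\eval{\Gamma_T}\Big)
  \bigotimes_{C\subset M'}\alpha_C ,
\end{equation}
where $l$ extends the labeling of $\Phi$.

An identity cobordism gives maps $A_{\cM,\cM'}$, written $A$ for short. The
\emph{state space} $\ZCY(M;(\cN,l_N))$ is the image of $A_{\cM,\cM}$. The
\emph{category of boundary values} $\ZCY(N)$ is the completion, under direct
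sums and idempotents, of the following category. Its objects are the pairs
$(\cN,l_N)$, its morphisms are the states of $N\times I$, and composition is
$A(\Phi'\otimes\Phi)$. The same formula makes the state spaces of $M$ into a
functor $\cF_M$ on $\ZCY(N)$.

\begin{theorem}\label{t:main}
Let $\cA$ be any premodular category.
\begin{enumerate}
\item The map $\ZCY(W;N)$ does not depend on the decomposition of $\Int W$, and
  it respects composition. In particular, $A_{\cM,\cM}$ is a projector.
\item We have $\upsilon A_{\cM,\cM'}=\upsilon$, and $\upsilon$ restricts to an
  isomorphism $\ZCY(M;(\cN,l_N))\simeq\Sk(M;\VV)$.
\item For an oriented closed surface $N$, the maps $\Upsilon$ and $\upsilon$
  define an equivalence $\Upsilon:\ZCY(N)\simeq\Zsk(N)$. If $\del M=N$, then
  $\upsilon$ is an isomorphism of functors
  $\cF_M\simeq\cF^{\mathrm{sk}}_M\circ\Upsilon$.
\item For $W:M\to_NM'$, the handle rules define a natural transformation
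  $\Zsk(W;N):\cF^{\mathrm{sk}}_M\to\cF^{\mathrm{sk}}_{M'}$ that does not depend
  on the handle decomposition, and
  \[
  \upsilon\circ\ZCY(W;N)=\Zsk(W;N)\circ\upsilon .
  \]
\end{enumerate}
\end{theorem}

\begin{proof}
Comparing the weights in \eqref{e:S} and \eqref{e:Z} gives
\begin{equation}\label{e:intertwine}
\upsilon\circ\ZCY(W;N)=S(W)\circ\upsilon .
\end{equation}
Let $W^\flat$ be $W$ regarded as a cobordism from $M\cup_N\ov{M'}$ to
$\emptyset$. The pairings (S1) give a perfect pairing $(\ ,\ )$ between
$H(\cM')$ and $H(\ov{\cM'})$. For $\Psi$ in the summand $l'$ of the latter, the
same comparison gives
\begin{equation}\label{e:pair}
\big(\ZCY(W;N)\Phi,\ \Psi\big)
 =w_{l'}(N)^{-1/4}\,w_{l'}(M'\setminus N)^{1/2}\;
  S(W^\flat)(\upsilon\Phi\cup u\Psi).
\end{equation}

(1) By Theorem~\ref{t:invariance}, the right side of \eqref{e:pair} does not
depend on the decomposition of $\Int W$. When two cobordisms are composed along
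$M'$, the two factors $w_l(M'\setminus N)^{1/2}$ multiply to the weight of the
cells that become interior. So \eqref{e:Z} respects composition.

(2) By \eqref{e:intertwine} and Proposition~\ref{p:cylinder},
$\upsilon A=\upsilon$. Hence $\ker A\subset\ker\upsilon$. By \eqref{e:pair},
$\ker\upsilon\subset\ker A$. Since $A_{\cM,\cM}$ is a projector,
$H(\cM)=\im A_{\cM,\cM}\oplus\ker\upsilon$.

It remains to see that $\upsilon$ is onto. Make a given graph $x$ transverse to
$\cM$. For each interior 2-cell $f$, the object $x\cap f$ of the skein category
of $f$ is a direct sum of copies of the mark with simple labels. Inserting the
corresponding decompositions of the identity writes $x$ as a sum of graphs that
meet every 2-cell in its mark. These lie in the image of $u$, and so in that of
$\upsilon$.

(3) Suppose two 3-manifolds are glued along a labeled surface $N$. The two
factors $w_l(N)^{1/4}$ multiply to the factor required for interior cells, so
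\[
\upsilon A(\Phi'\otimes\Phi)=\upsilon(\Phi'\otimes\Phi)
 =\upsilon\Phi'\cup\upsilon\Phi .
\]
Thus $\upsilon$ respects both the composition of morphisms and their action on
state spaces. By (2) it is bijective on morphisms, so it also preserves
identities, and $\Upsilon$ is a fully faithful functor.

Every boundary value is a direct sum of boundary values with simple labels.
Each of these is isomorphic to some $\Upsilon(\cN,l_N)$: choose $\cN$ with the
arcs in distinct 2-cells, and give the other 2-cells marks labeled $\one$. So
$\Upsilon$ is an equivalence of the completed categories.

(4) By Proposition~\ref{p:handles} and Lemma~\ref{l:stages}, the handle rules
for any handle decomposition of $W$ compute $S(W)$. So $\Zsk(W;N)=S(W)$ is well
defined and independent of the handle decomposition. It commutes with gluing on
skeins in $N\times I$, by Corollary~\ref{c:local} applied to
$M\subset M\cup_N(N\times I)$. The last claim is \eqref{e:intertwine}.
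\end{proof}

\begin{thebibliography}{CGHP26}

\bibitem[BFG07]{BFG07} J. W. Barrett, J. Faria Martins and J. M.
Garc\'{\i}a-Islas, \emph{Observables in the Turaev-Viro and Crane-Yetter
models}, J. Math. Phys. \textbf{48} (2007), 093508.

\bibitem[BK10]{BK10} B. Balsam and A. Kirillov, Jr., \emph{Turaev-Viro
invariants as an extended TQFT}, arXiv:1004.1533.

\bibitem[Cas95]{Cas95} M. R. Casali, \emph{A note about bistellar operations on
PL-manifolds with boundary}, Geom. Dedicata \textbf{56} (1995), 257--262.

\bibitem[CGHP26]{CGHP26} F. Costantino, N. Geer, B. Ha\"{\i}oun and B. Patureau
Mirand, \emph{Skein (3+1)-TQFTs from non-semisimple ribbon categories}, SIGMA
\textbf{22} (2026), 034; arXiv:2306.03225.

\bibitem[CKY97]{CKY97} L. Crane, L. H. Kauffman and D. N. Yetter,
\emph{State-sum invariants of 4-manifolds}, J. Knot Theory Ramifications
\textbf{6} (1997), 177--234.

\bibitem[CY93]{CY93} L. Crane and D. Yetter, \emph{A categorical construction
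of 4D topological quantum field theories}, in Quantum Topology, World
Scientific, 1993, 120--130.

\bibitem[ENO05]{ENO05} P. Etingof, D. Nikshych and V. Ostrik, \emph{On fusion
categories}, Ann. of Math. (2) \textbf{162} (2005), 581--642.

\bibitem[Ha\"{\i}24]{Hai24} B. Ha\"{\i}oun, \emph{Defining extended TQFTs via
handle attachments}, arXiv:2412.14649.

\bibitem[Ha\"{\i}25]{Hai25} B. Ha\"{\i}oun, \emph{Non-semisimple WRT at the
boundary of Crane-Yetter}, arXiv:2503.20905.

\bibitem[Hud69]{Hud69} J. F. P. Hudson, \emph{Piecewise Linear Topology},
W. A. Benjamin, 1969.

\bibitem[Kir11]{Kir11} A. Kirillov, Jr., \emph{String-net model of Turaev-Viro
invariants}, arXiv:1106.6033.

\bibitem[Kir12]{Kir12} A. Kirillov, Jr., \emph{On piecewise linear cell
decompositions}, Algebr. Geom. Topol. \textbf{12} (2012), 95--108.

\bibitem[KKR10]{KKR10} R. Koenig, G. Kuperberg and B. W. Reichardt,
\emph{Quantum computation with Turaev-Viro codes}, arXiv:1002.2816.

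\bibitem[RS72]{RS72} C. P. Rourke and B. J. Sanderson, \emph{Introduction to
Piecewise-Linear Topology}, Springer, 1972.

\bibitem[RT90]{RT90} N. Yu. Reshetikhin and V. G. Turaev, \emph{Ribbon graphs
and their invariants derived from quantum groups}, Comm. Math. Phys.
\textbf{127} (1990), 1--26.

\bibitem[Tha21]{Tha21} Y. H. Tham, \emph{On the category of boundary values in
the extended Crane-Yetter TQFT}, Ph.D. thesis, Stony Brook University, 2021;
arXiv:2108.13467.

\bibitem[Wal21]{Wal21} K. Walker, \emph{A universal state sum},
arXiv:2104.02101.

\end{thebibliography}

\end{document}
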